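# Delaunay stability via perturbations: a short proof by lifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boissonnat, Dyer and Ghosh proved that a net in $\mathbb R^m$ can be perturbed, one point at a time, so that its Delaunay simplices away from the boundary become thick and protected. We give a short, self-contained proof for the same algorithm, with the same constants and running time. After lifting to the paraboloid, thickness and protection are both measured by an altitude of a simplex. We bound that altitude by computing the volume of the simplex in two ways. With a different acceptance test, the same lemma improves the constant in the theorem from $(2/\mu)^{3m^2+5m+17}$ to $(2/\mu)^{7m+12}$.

## 1. The theorem and previous work

### Definitions

We use the definitions of [3], writing $\mu,\rho,\Gamma$ for its $\mu_0,\rho_0,\Gamma_0$. For a finite set $P\subset\mathbb R^m$, let
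$$D_\epsilon(P)=\{x:\overline B(x,\epsilon)\subseteq\operatorname{conv}P\}.$$
For $0<\mu\le1$, the set $P$ is a *$(\mu,\epsilon)$-net* if its points are at least $\mu\epsilon$ apart and $d(x,P)<\epsilon$ for all $x\in D_\epsilon(P)$.

A *$k$-simplex* $\tau$ is a set of $k+1$ points, possibly affinely dependent. For $k\ge1$, the *altitude* of $p\in\tau$ and the *thickness* of $\tau$ are
$$D(p,\tau)=d\big(p,\operatorname{aff}(\tau\setminus\{p\})\big),\qquad \Upsilon(\tau)=\min_{p\in\tau}\frac{D(p,\tau)}{k\operatorname{diam}\tau}.$$
A simplex is *$\Gamma$-good* if, for every $k\ge1$, each of its $k$-faces has thickness at least $\Gamma^k$.

A *Delaunay ball* for $\sigma\subseteq P$ is an open ball that misses $P$ and has $\sigma$ on its boundary. The complex $\operatorname{Del}_|(P)$ consists of the simplices with a Delaunay ball centred in $D_\epsilon(P)$. A simplex $\sigma$ is *$\delta$-protected* if it has a Delaunay ball whose boundary is at distance more than $\delta$ from every point of $P\setminus\sigma$.

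Fix a $(\mu,\epsilon)$-net $P=\{p_1,\dots,p_n\}$ and $0<\rho\le\mu/4$. Put
$$\epsilon'=(1+\rho)\epsilon,\qquad \mu'=\frac{\mu-2\rho}{1+\rho},\qquad N=(8/\mu)^m .$$
A *perturbation* is a set $P'=\{p_1',\dots,p_n'\}$ with $|p_i'-p_i|\le\rho\epsilon$ for all $i$. We say that it has **quality $\Gamma$** if

* $P'$ is a $(\mu',\epsilon')$-net, and
* every $m$-simplex of $\operatorname{Del}_|(P')$ is $\Gamma$-good and $\Gamma^{m+1}\mu'\epsilon'$-protected.

Quality $\Gamma$ implies every smaller positive quality.

### The algorithm

"Sphere" means an $(m-1)$-sphere in $\mathbb R^m$, possibly of radius zero. If a nonempty set $\sigma$ lies on a sphere, $S(\sigma)$ denotes the smallest such sphere. Every affinely independent set lies on a sphere. Distinct points $p_i,p_l$ are *neighbours* if $|p_i-p_l|<(3+\mu/2)\epsilon$.

> **Algorithm A** ([3, Algorithms 1 and 2]). Let $\beta=4(16/\mu)^3\,\Gamma$. For $i=1,\dots,n$, move $p_i$ to the first accepted candidate $x$. The first candidate is $p_i$ itself, and the others are independent uniform points of $B(p_i,\rho\epsilon)$.
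>
> Accept $x$ if $d(x,S(\sigma))>\beta\epsilon$ for every nonempty set $\sigma$ that consists of at most $m+1$ current positions of neighbours of $p_i$ and lies on a sphere.

As in [3], running times assume exact real arithmetic and uniform sampling from a ball.

**Theorem 1** (Boissonnat–Dyer–Ghosh [3, Theorem 4.1]). *Let $C=(2/\mu)^{3m^2+5m+17}$ and $\Gamma=\rho/C$. Algorithm A outputs a perturbation of quality $\Gamma$ in expected time*
$$O(m)\,n^2+(2/\mu)^{O(m^2)}\,n .$$

### Previous proofs

The difficulty is that the algorithm tests only the last-placed vertex of a simplex against the final positions of the others, whereas the conclusion concerns every vertex.

The proof in [3] deals with this by studying minimal bad simplices, called flakes, and a subfamily of them called forbidden configurations. It combines a dihedral-angle estimate, a circumcentre perturbation lemma from [2], and a trigonometric estimate. The result is the Hoop Lemma: every vertex of a forbidden configuration is close to the circumsphere of the opposite facet. This extends the Torus Lemma of Edelsbrunner et al. [7]. Breslin [6] obtains thickness in hyperbolic manifolds along similar lines.

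The simplest later approach I know uses the Lovász local lemma; see Boissonnat, Dyer and Ghosh [4], the book [5, §5.3.4], and the adaptation by Attali and Lieutier [1]. It obtains protection from the Moser–Tardos theorem [11], and then deduces thickness from protection by a separate geometric result [2, Lemma 3.13]. On the flat torus it gives protection $\rho\epsilon(\mu/2)^{O(m^2)}$, which is quantitatively better than Theorem 1. However, it analyses a different algorithm, which revisits points. Its thickness step also requires a protected simplex across every facet, which a simplex on the boundary of $\operatorname{Del}_|(P')$ need not have.

### What is new

The main contribution is a proof of Theorem 1 in which one volume computation, Lemma 4, gives both thickness and protection. Like the earlier approaches, it uses three routine estimates, which we prove in Lemma 3. It needs no flakes, Hoop Lemma, circumcentre perturbation bound, local lemma, or deduction of thickness from protection. No result from the cited papers is used. The proof also gives the general-parameter version [3, Theorem 5.6].

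Lemma 4 needs a lower bound only on a product of distances. This leads to an improvement, proved in Section 5 and not needed for Theorem 1.

**Theorem 2.** *With a different acceptance test, the same one-pass procedure outputs a perturbation of quality $\rho/(2/\mu)^{7m+12}$, within the same expected time bound.*

For $\rho=\mu/4$, this raises the one-pass protection guarantee from $(\mu/2)^{O(m^3)}\epsilon$ to $(\mu/2)^{O(m^2)}\epsilon$, the order obtained from the local lemma. The local lemma still has the better dependence on $\rho$ as $\rho\to0$.

The tools are classical. The paraboloid lifting is standard [8], and it underlies the in-sphere determinant used in controlled perturbation [10]. Controlling the shape of a simplex through its volume, while moving vertices one at a time, goes back at least to Whitney [12]. The weights in Section 5 are in the spirit of the Erdős–Selfridge potential [9].

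## 2. Three routine estimates

From now on we rescale so that $\epsilon=1$.

**Lemma 3.**

**(a)** *Every perturbation $P'$ is a $(\mu',\epsilon')$-net. Moreover, $\epsilon'\le5/4$ and $\mu/2\le\mu'\epsilon'\le1$.*

**(b)** *Each $p_i$ has at most $N$ neighbours. If $i\ne l$ and $|p_i'-p_l'|<3$, then $p_i$ and $p_l$ are neighbours.*

**(c)** *If $x$ is uniform in a ball $B$ of radius $\rho$, then for every sphere $S$ and every $t>0$,*
$$\Pr[d(x,S)\le t]\le 2mt/\rho .$$

*Proof.* (a) The points of $P'$ are at least $\mu-2\rho=\mu'\epsilon'$ apart, and the numerical bounds follow from $\rho\le\mu/4\le1/4$. Let $x\in D_{\epsilon'}(P')$. For every unit vector $u$,
$$u\cdot x+1+\rho\le\max_i u\cdot p_i'\le\max_i u\cdot p_i+\rho .$$
So every closed half-space containing $P$ contains $\overline B(x,1)$, which means that $x\in D_1(P)$. Hence $d(x,P)<1$ and $d(x,P')<1+\rho$.

(b) The open balls of radius $\mu/2$ around the neighbours of $p_i$ are disjoint and lie in $B(p_i,4)$. Comparing volumes gives the first claim. The second holds because $2\rho\le\mu/2$.

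(c) For any ball $B'$, the set $B\cap\partial B'$ lies on the boundary of the convex set $B\cap B'\subseteq B$. Surface area is monotone under inclusion of convex bodies, since nearest-point projection onto the smaller body is 1-Lipschitz and maps one boundary onto the other. Thus
$$\operatorname{area}(B\cap\partial B')\le\operatorname{area}(\partial B)=m\operatorname{vol}(B)/\rho.$$
Integrate this over the spheres $\partial B'$ concentric with $S$ and within distance $t$ of it. Their radii fill an interval of length at most $2t$. ∎

## 3. One volume, computed twice

Let $P'$ be a perturbation. A **chain** is a simplex $\tau=\{v_0,\dots,v_k\}\subseteq P'$, listed in the order in which its points were placed, such that

* $0\le k\le m+1$ and $\operatorname{diam}\tau<3$, and
* $v_0,\dots,v_{k-1}$ lie on a sphere.

Its *clearances* are $d_j=d\big(v_j,S(\{v_0,\dots,v_{j-1}\})\big)$ for $1\le j\le k$. By Lemma 3(b), Algorithm A checks that $d_j>\beta$ when it places $v_j$. Its output therefore satisfies
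$$d_1d_2\cdots d_k\ge\beta^k\quad\text{for every chain.}\tag{$*$}$$
This is the only property of the output that we use.

**Lemma 4.** *Suppose $P'$ satisfies $(*)$ for some $\beta>0$. Let $\tau\subset B(0,3/2)$ be a chain with $k\ge1$, and let $p\in\tau$. If all points of $\tau\setminus\{p\}$ have norm $R$, then*
$$\sqrt{D(p,\tau)^2+\big(|p|^2-R^2\big)^2}\ \ge\ 3\Big(\frac{\mu\beta}{27}\Big)^k .$$

*Proof.* Lift each $x\in\mathbb R^m$ to $\hat x=(x,\,|x|^2-R^2)\in\mathbb R^{m+1}$. Let $W$ be $k!$ times the $k$-dimensional volume of $\operatorname{conv}\{\hat v_0,\dots,\hat v_k\}$. By "base times height",
$$W=h_1\cdots h_k,\qquad h_j=d\big(\hat v_j,\operatorname{aff}\{\hat v_0,\dots,\hat v_{j-1}\}\big),$$
and the same formula holds for any other ordering of the vertices.

*First use the order of placement.* Fix $j$, and let $S(\{v_0,\dots,v_{j-1}\})$ have centre $z$ and radius $r$. The affine function
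$$f(x,t)=t-2z\cdot x+R^2+|z|^2-r^2$$
satisfies $f(\hat x)=|x-z|^2-r^2$. So $f$ vanishes at $\hat v_0,\dots,\hat v_{j-1}$, and
$$|f(\hat v_j)|=s\,d_j,\qquad\text{where } s=|v_j-z|+r=|v_j-z|+|v_0-z| .$$
The triangle inequality gives $s\ge|v_j-v_0|\ge\mu/2$ and
$$|\nabla f|\le1+2|z|\le 1+s+|v_j|+|v_0|\le s+4 .$$
Therefore
$$h_j\ge\frac{|f(\hat v_j)|}{|\nabla f|}\ge\frac{s}{s+4}\,d_j\ge\frac{\mu}{9}\,d_j .$$
By $(*)$, we get $W\ge(\mu\beta/9)^k$.

*Now put $p$ last.* Every other vertex $v$ lifts to $(v,0)$. So the first $k-1$ heights are at most $\operatorname{diam}\tau<3$, and the last height is
$$h=\sqrt{D(p,\tau)^2+(|p|^2-R^2)^2}.$$
Hence $3^{k-1}h\ge W\ge(\mu\beta/9)^k$, which is the claim. ∎

Thickness is the case in which the second term under the root vanishes. Protection is the case in which the first term vanishes.

**Corollary 5.** *A perturbation that satisfies $(*)$ with $0<\beta\le1$ has quality $G=\mu\beta/54$.*

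*Proof.* By Lemma 3(a), $P'$ is a $(\mu',\epsilon')$-net. Let $\sigma$ be an $m$-simplex of $\operatorname{Del}_|(P')$. Take a Delaunay ball for $\sigma$ centred in $D_{\epsilon'}(P')$, and make its centre the origin. Its radius is $R=d(0,P')<5/4$.

*Thickness.* Every $k$-face $\tau$ of $\sigma$ with $k\ge1$ is a chain whose points all have norm $R$. Lemma 4 gives $D(p,\tau)\ge3(2G)^k$ for every $p\in\tau$. Hence
$$\Upsilon(\tau)\ge(2G)^k/k\ge G^k.$$
So $\sigma$ is $G$-good, and in particular affinely independent.

*Protection.* Let $q\in P'\setminus\sigma$, so that $|q|\ge R$. Since $\mu'\epsilon'\le1$, it suffices to show $|q|-R>G^{m+1}$. If $|q|\ge3/2$, this holds because $G<1/4$.

Otherwise, let $\tau$ be a minimal affinely dependent subset of the $m+2$ points $\sigma\cup\{q\}$, say with $k+1$ points. Its proper subsets are affinely independent and so lie on spheres. Thus $\tau$ is a chain in $B(0,3/2)$. Since $\sigma$ is affinely independent, $q\in\tau$ and $D(q,\tau)=0$. Lemma 4 gives $|q|^2-R^2\ge3(2G)^k$. Dividing by $|q|+R<3$ yields
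$$|q|-R>(2G)^k\ge G^{m+1}.\qquad∎$$

## 4. Proof of Theorem 1

By Lemma 3(b), a candidate is tested against at most $N^{m+1}$ spheres. By Lemma 3(c), a random candidate is rejected with probability at most
$$\gamma:=\frac{2mN^{m+1}\beta}{\rho}=\frac{K_0\Gamma}{\rho},\qquad K_0=m\,2^{3m^2+3m+15}\,\mu^{-(m^2+m+3)} .$$

Suppose that $\gamma<1$. Then each point needs at most $1+(1-\gamma)^{-1}$ candidates in expectation. The centres of the spheres through a set $\sigma$ are the solutions of a linear system, so linear algebra decides whether $S(\sigma)$ exists, and finds it, in time $m^{O(1)}$. Finding all neighbours takes time $O(m)n^2$. The expected total time is therefore
$$O(m)\,n^2+(1-\gamma)^{-1}(2/\mu)^{O(m^2)}\,n .$$

The output satisfies $(*)$, and $\gamma<1$ implies $\beta<1$. By Corollary 5, the output has quality
$$\frac{\mu\beta}{54}=\frac{4\cdot16^3}{54\,\mu^2}\,\Gamma\ \ge\ \Gamma .$$

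Finally, $m\le2^m$ and $\mu\le1$ give $2K_0\le C$. So $\gamma\le1/2$ when $\Gamma=\rho/C$. ∎

**The general-parameter version.** Theorem 5.6 of [3] asserts quality $\Gamma$ for every $0<\Gamma<\rho/K$, with the factor $(1-K\Gamma/\rho)^{-1}$ in the second term of the running time. Here
$$K=\frac{V_{m-1}}{V_m}\Big(\frac8\mu\Big)^{m^2}\Big(\frac{16}\mu\Big)^{m+4},$$
and $V_j$ is the volume of the unit $j$-ball. Enclosing the ball in a cylinder gives $V_m\le2V_{m-1}$, so
$$\frac K{K_0}=\frac{V_{m-1}}{V_m}\cdot\frac{2^{m+1}}{m\mu}\ge1 .$$
Thus $\gamma\le K\Gamma/\rho<1$, and the proof above gives this version too.

## 5. A better constant: proof of Theorem 2

Algorithm A loses the factor $N^{m+1}$ because it requires every clearance to be large. We now enforce only $(*)$. Put
$$\beta=\frac{\rho}{128\,mN^2},$$
and give each chain the weight
$$w(\tau)=\prod_{j=1}^k\sqrt{\beta/d_j}\ \in(0,\infty].$$
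A one-point chain has weight $1$. Condition $(*)$ says that every chain has weight at most $1$.

> **New acceptance test.** Accept $x$ as $p_i'$ if the chains in $\{p_1',\dots,p_{i-1}',x\}$ that end at $x$ have total weight at most $2$.

The chains ending at $p_i'$, and their weights, are unaffected by later steps. One of them is $\{p_i'\}$, so the others have total weight at most $1$. Hence the output satisfies $(*)$. By Corollary 5, it has quality
$$\frac{\mu\beta}{54}=\frac{\rho\,\mu^{2m+1}}{6912\,m\,2^{6m}}\ \ge\ \frac{\rho}{(2/\mu)^{7m+12}},$$
where we used $6912\,m\le2^{13}\cdot2^{m-1}$.

It remains to bound the running time. Fix the accepted points $p_1',\dots,p_{i-1}'$, and let $x$ be uniform in $B(p_i,\rho)$. For any sphere $S$ and $u>0$, Lemma 3(c) gives
$$\Pr\Big[\sqrt{\beta/d(x,S)}\ge u\Big]\le\frac{2m\beta}{\rho u^2}=\frac1{(8Nu)^2}.$$
Therefore
$$\mathbb E\sqrt{\beta/d(x,S)}\le\int_0^\infty\min\{1,(8Nu)^{-2}\}\,du=\frac1{4N}.$$

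Let $\mathcal F$ be the family of chains that lie on a sphere and end at some $p_l'$, where $l<i$ and $p_l$ is a neighbour of $p_i$. This family does not depend on $x$. Its total weight is at most $2N$, because each such $p_l'$ passed the test.

By Lemma 3(b), every chain ending at $x$, other than $\{x\}$, has the form $\sigma\cup\{x\}$ with $\sigma\in\mathcal F$. Its weight is $w(\sigma)\sqrt{\beta/d(x,S(\sigma))}$. The expected total weight of these chains is thus at most $2N\cdot\frac1{4N}=\frac12$. By Markov's inequality, $x$ is accepted with probability at least $1/2$.

Each test examines at most $N^{m+1}$ sets of neighbours, in time $m^{O(1)}$ each. The expected running time is therefore $O(m)n^2+(2/\mu)^{O(m^2)}n$. ∎

## References

1. D. Attali and A. Lieutier, *Flat Delaunay complexes for homeomorphic manifold reconstruction*, arXiv:2203.05943.
2. J.-D. Boissonnat, R. Dyer and A. Ghosh, *The stability of Delaunay triangulations*, Internat. J. Comput. Geom. Appl. 23 (2013); arXiv:1304.2947.
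3. J.-D. Boissonnat, R. Dyer and A. Ghosh, *Delaunay stability via perturbations*, Internat. J. Comput. Geom. Appl. 24 (2014); arXiv:1310.7696. Numbering follows the arXiv version.
4. J.-D. Boissonnat, R. Dyer and A. Ghosh, *A probabilistic approach to reducing the algebraic complexity of computing Delaunay triangulations*, arXiv:1505.05454.
5. J.-D. Boissonnat, F. Chazal and M. Yvinec, *Geometric and Topological Inference*, Cambridge University Press, 2018.
6. W. Breslin, *Thick triangulations of hyperbolic $n$-manifolds*, Pacific J. Math. 241 (2009); arXiv:0711.0191.
7. H. Edelsbrunner, X.-Y. Li, G. Miller, A. Stathopoulos, D. Talmor, S.-H. Teng, A. Üngör and N. Walkington, *Smoothing and cleaning up slivers*, Proc. STOC 2000.
8. H. Edelsbrunner and R. Seidel, *Voronoi diagrams and arrangements*, Discrete Comput. Geom. 1 (1986).
9. P. Erdős and J. L. Selfridge, *On a combinatorial game*, J. Combin. Theory Ser. A 14 (1973).
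10. S. Funke, C. Klein, K. Mehlhorn and S. Schmitt, *Controlled perturbation for Delaunay triangulations*, Proc. SODA 2005.
11. R. A. Moser and G. Tardos, *A constructive proof of the general Lovász local lemma*, J. ACM 57 (2010).
12. H. Whitney, *Geometric Integration Theory*, Princeton University Press, 1957.
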